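\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the phase transition for\\ Constrained-degree percolation in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the vertices of the square lattice independent constraints in $\{0,1,2,3\}$, the value $j$ having probability $\rho_j$. Let every edge try to open at an independent uniform time in $[0,1]$, and reject the attempt if it would violate a constraint on the degrees. Sanchis, dos Santos and Silva proved that this process percolates at time $t$ when $\rho_3$ and $t$ are close to one. We give a short, self-contained proof, with an explicit range of parameters. It is a single Peierls argument: H\"older's inequality bounds the probability of a closed circuit by a product of edge weights, and a linear recursion sums these products.
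\end{abstract}

{\footnotesize Keywords: constrained-degree percolation; random environment; Peierls argument; Finner's inequality}

\section{Introduction}

Constrained-degree percolation goes back to the thesis of Teodoro \cite{Te}. The edges of a graph are offered one at a time, at independent uniform times, and an edge is accepted for good unless one of its end-vertices has already reached its maximal allowed degree. The resulting configuration has dependencies of unbounded range, and lacks both the FKG inequality and finite energy.

On the square lattice with all constraints equal to three, Teodoro showed that there is percolation at time one. De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} proved that the critical time lies strictly between $1/2$ and $1$. For constant constraints, see also \cite{HL} on the critical time in higher dimensions and \cite{HS} on the sharpness of the transition. Random constraints were introduced by Sanchis, dos Santos and Silva \cite{SSS}, whose main theorem says that percolation survives a small density of vertices with constraint below three. Exponential decay and uniqueness of the infinite cluster in this setting are studied in \cite{SS} and \cite{Ti}, respectively.

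The proof in \cite{SSS}, the only one we know of, has two layers. The first is the contour estimate of \cite{LSSST} for constant constraints. There the clock of each edge of a contour is compared with a few selected clocks nearby. The ways in which these selections can overlap are classified, the worst cases being settled by counting orderings of nine clocks, and the sum over contours is handled with Stirling's formula. The second layer passes to random constraints by means of a decoupling inequality, a continuity theorem and a multiscale renormalization.

In this note we shorten the first layer and remove the second. From \cite{LSSST} we keep the Peierls strategy, the comparison of a blocked edge's clock with its neighbors, and the distinction between straight edges, corner edges and edges that cannot be blocked. The new step is to condition on the clocks of the contour. Every other clock is then relevant to at most two edges of the contour, whatever its shape, so Finner's form of H\"older's inequality \cite{Fi} deals with all overlaps at once. A second use of the same inequality deals with the random constraints. We include its short proof, and the only result used without proof is the standard fact that a finite connected set is surrounded by a dual circuit.

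\subsection{The Model}

Let $\LL^2=(\Z^2,\mathcal{E}^2)$ be the square lattice and let $\rho=(\rho_0,\rho_1,\rho_2,\rho_3)$ be a probability vector. Under a measure $\P$, with expectation $\E$, take mutually independent \emph{constraints} $\kappa=\{\kappa_v\}_{v\in\Z^2}$ and \emph{clocks} $\{U_e\}_{e\in\mathcal{E}^2}$, where $\P(\kappa_v=j)=\rho_j$ and $U_e$ is uniform on $[0,1]$. All edges start closed. The edge $e=\langle u,v\rangle$ opens at time $U_e$ if fewer than $\kappa_u$ edges at $u$, and fewer than $\kappa_v$ edges at $v$, have opened before that time. Its state changes at no other time.

This rule defines the process almost surely. Indeed, at most $6^{n-1}$ sequences of $n$ distinct, consecutively adjacent edges start at a given edge, and each has decreasing clocks with probability $1/n!$. Hence the state of every edge is found by a finite recursion. We write $\P_{\rho,t}$ for the law of the configuration at time $t$, which is translation invariant, and $\{0\longleftrightarrow\infty\}$ for the event that the open cluster of the origin is infinite.

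We prove Theorem 1 of \cite{SSS}, with an explicit constant that we have not optimized.

\begin{thm}\label{PhaseTransition}
Let $\eta=10^{-10}$. For all $\rho$ and $t$ with $(\rho_3,t)\in(1-\eta,1]^2$,
\[
\P_{\rho,t}(0\longleftrightarrow\infty)>0.
\]
\end{thm}

\subsection{Organization}

Section \ref{sec_product} bounds the probability that an arbitrary finite set of edges is closed. In Section \ref{sec_main} we sum this bound over dual circuits and deduce Theorem \ref{PhaseTransition}.

\section{A Product Bound for Closed Edges}\label{sec_product}

Fix a finite set $\Gamma\subset\mathcal{E}^2$. Call an end-vertex $v$ of $e\in\Gamma$ \emph{private} if $e$ is the only edge of $\Gamma$ incident to $v$. Let $k(e)\in\{0,1,2\}$ be the number of private end-vertices of $e$.

\begin{thm}\label{product}
Let $\varepsilon\geq 1-t+(2(1-\rho_3))^{1/4}$, and set
\[
w_0=\varepsilon,\qquad w_1=\tfrac25+\varepsilon,\qquad w_2=\tfrac12+\varepsilon.
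\]
Then
\[
\P_{\rho,t}(\text{all edges of $\Gamma$ are closed})\leq\prod_{e\in\Gamma}w_{k(e)}.
\]
\end{thm}

The proof uses two lemmas. The first replaces the dynamics by local events, and the second factorizes their probability. For $e\in\Gamma$, define
\begin{align*}
A_e&=\{\text{$e$ has a private end-vertex whose other three edges $f$ all have $U_f<U_e$}\},\\
B_e&=\{\text{$e$ has an end-vertex $v$ with $\kappa_v\leq 2$}\},\\
F_e&=A_e\cup B_e\cup\{U_e>t\}.
\end{align*}

\begin{lemma}\label{local}
If all edges of $\Gamma$ are closed at time $t$, then $F_e$ occurs for every $e\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $U_e\leq t$ and that both end-vertices of $e$ have constraint three. Since $e$ failed to open, at one of its end-vertices the other three edges opened before time $U_e$. Their clocks are therefore smaller than $U_e$. They are still open at time $t$, so none of them is in $\Gamma$, and this end-vertex is private. Thus $A_e$ occurs.
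\end{proof}

The next lemma is a special case of Finner's inequality \cite{Fi}, given here with its usual proof; see \cite{GLSS} for the version for events. Write $\|Y\|_r=\E[Y^r]^{1/r}$.

\begin{lemma}\label{holder}
Let $X_1,\dots,X_m$ be independent and let $r\geq1$ be an integer. For $1\leq j\leq n$, let $Y_j\geq0$ be a bounded function of $\{X_i\}_{i\in I_j}$. If every index $i$ lies in at most $r$ of the sets $I_j$, then
\[
\E\Big[\prod_{j}Y_j\Big]\leq\prod_{j}\|Y_j\|_r.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\E_m$ denote integration over $X_m$ alone, and put $Y_j'=\E_m[Y_j^r]^{1/r}$, so that $Y_j'=Y_j$ when $m\notin I_j$. H\"older's inequality, applied to the at most $r$ factors with $m\in I_j$, gives $\E_m[\prod_jY_j]\leq\prod_jY_j'$. Now $Y_j'$ is a function of $\{X_i\}_{i\in I_j\setminus\{m\}}$ and $\|Y_j'\|_r=\|Y_j\|_r$, so the induction hypothesis finishes the proof.
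\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Lemma \ref{local}, it is enough to bound the probability of $F=\bigcap_{e\in\Gamma}F_e$. We integrate first the clocks outside $\Gamma$, then the clocks in $\Gamma$, and finally the constraints.

Let $\mathcal{F}$ be the $\sigma$-field generated by $\kappa$ and $\{U_e\}_{e\in\Gamma}$. The three other edges at a private end-vertex of $e$ lie outside $\Gamma$, so given $\mathcal{F}$ they all ring before $e$ with probability $U_e^3$. The triples at the two ends of $e$ are disjoint. Hence $\P(A_e\mid\mathcal{F})^{1/2}=g_{k(e)}(U_e)$, where
\[
g_0(x)=0,\qquad g_1(x)=x^{3/2},\qquad g_2(x)=\sqrt{2x^3-x^6}.
\]
The clock of an edge $f\notin\Gamma$ enters the definition of $F_e$ only if $f$ contains a private end-vertex of $e$. A vertex is private for at most one edge of $\Gamma$, so $U_f$ enters at most two of the events $F_e$. Lemma \ref{holder} with $r=2$, applied conditionally on $\mathcal{F}$, gives
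\begin{equation}\label{first}
\P(F\mid\mathcal{F})\leq\prod_{e\in\Gamma}\P(F_e\mid\mathcal{F})^{1/2}
\leq\prod_{e\in\Gamma}\Big(g_{k(e)}(U_e)+\one_{\{U_e>t\}}+\one_{B_e}\Big).
\end{equation}

Let $\mu_k=\int_0^1g_k(x)\,dx$. Then $\mu_0=0$, $\mu_1=2/5$ and, by the arithmetic--geometric mean inequality,
\[
\mu_2=\int_0^1\sqrt{x\,(2x^2-x^5)}\,dx\leq\frac12\int_0^1(x+2x^2-x^5)\,dx=\frac12.
\]
Given $\kappa$, the factors on the right of \eqref{first} are independent, and so
\[
\P(F\mid\kappa)\leq\prod_{e\in\Gamma}\big(\mu_{k(e)}+1-t+\one_{B_e}\big).
\]

Each constraint $\kappa_v$ enters at most four factors of this product, and $\P(B_e)\leq2(1-\rho_3)$. Lemma \ref{holder} with $r=4$ and the triangle inequality for $\|\cdot\|_4$ yield
\[
\P(F)\leq\prod_{e\in\Gamma}\big(\mu_{k(e)}+1-t+\P(B_e)^{1/4}\big)\leq\prod_{e\in\Gamma}w_{k(e)}.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{sec_main}

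From now on $\eta=10^{-10}$ and $(\rho_3,t)\in(1-\eta,1]^2$. Since $(2\eta)^{1/4}<0.004$, Theorem \ref{product} applies with $\varepsilon=0.005$, that is, with
\[
w_0=0.005,\qquad w_1=0.405,\qquad w_2=0.505.
\]

A \emph{circuit} is a self-avoiding cycle of the dual lattice $\LL^2+(\frac12,\frac12)$. We identify each dual edge with the edge of $\LL^2$ that it crosses, and call a circuit \emph{closed} if all of its edges are closed. Let $\mathcal{C}_n$ be the set of circuits with $n$ edges that surround the origin.

\subsection{The Sum over Circuits}

Each turn of a circuit rules out a private end-vertex for the two edges that meet there. This is enough to make the weights summable.

\begin{lemma}\label{sum}
For every $n>4$,
\[
\sum_{\gamma\in\mathcal{C}_n}\P_{\rho,t}(\gamma\text{ is closed})\leq 6n\,(0.99)^n.
\]
\end{lemma}

\begin{proof}
A circuit $\gamma\in\mathcal{C}_n$ crosses the horizontal axis on both sides of the origin, so it crosses an edge $e_0=\langle(j,0),(j+1,0)\rangle$ with $0\leq j<n$. Take the least such $j$. Travel along $\gamma$, crossing $e_0$ upwards, and list its edges as $e_0,e_1,\dots,e_n=e_0$. Let $\sigma_i\in\{\sL,\sR,\sS\}$ record whether $\gamma$ turns left, turns right or goes straight between $e_{i-1}$ and $e_i$. The integer $j$ and the word $\sigma=\sigma_1\cdots\sigma_n$ determine $\gamma$. Three equal turns in a row would close a unit square, so $\sigma$ contains neither $\sL\sL\sL$ nor $\sR\sR\sR$. Call such words \emph{admissible}.

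For $1\leq i<n$, the edge $e_i$ has one end-vertex on the left of $\gamma$ and one on the right. If $\sigma_i=\sL$, the left one is shared with $e_{i-1}$, and if $\sigma_{i+1}=\sL$, it is shared with $e_{i+1}$. In either case it is not private. The same holds for $\sR$ and the right end-vertex. Since $w_0\leq w_1\leq w_2\leq1$, Theorem \ref{product} gives, after dropping the factor of $e_0$,
\[
\P_{\rho,t}(\gamma\text{ is closed})\leq W(\sigma):=\prod_{i=1}^{n-1}q(\sigma_i,\sigma_{i+1}),
\qquad
\begin{array}{c|ccc}
q&\sS&\sL&\sR\\ \hline
\sS&w_2&w_1&w_1\\
\sL&w_1&w_1&w_0\\
\sR&w_1&w_0&w_1
\end{array}
\]

Write the sum of $W$ over all admissible words of length $n$ as $a_n+b_n+c_n$. Here $a_n$ comes from the words ending in $\sS$, $c_n$ from those ending in $\sL\sL$ or $\sR\sR$, and $b_n$ from the others. Then $(a_1,b_1,c_1)=(1,2,0)$, and appending one letter gives
\begin{align*}
a_{n+1}&=w_2a_n+w_1(b_n+c_n),\\
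b_{n+1}&=2w_1a_n+w_0(b_n+c_n),\\
c_{n+1}&=w_1b_n.
\end{align*}
The quantity $H_n=12a_n+7b_n+5c_n$ therefore satisfies $H_1=26$ and
\[
H_{n+1}=11.73\,a_n+6.92\,b_n+4.895\,c_n\leq0.99\,H_n.
\]
It follows that $a_n+b_n+c_n\leq H_n/5\leq6\,(0.99)^n$. Summing over the $n$ values of $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{PhaseTransition}}

We use planar duality in the following form (see \cite[Section 11.2]{Gr}): every finite connected set of vertices of $\LL^2$ is surrounded by a circuit that crosses only edges joining the set to its complement.

As in \cite{SSS}, we start from a long segment in order to discard short circuits. Fix $N\geq4$ such that $\sum_{n>N}6n\,(0.99)^n\leq1/2$, and let $\mathcal{O}$ be the union of the open clusters of the vertices of $\{0,\dots,N\}\times\{0\}$. This set is connected in $\LL^2$, and all edges joining it to its complement are closed. If it is finite, the segment is therefore surrounded by a closed circuit, which has more than $N$ edges. By Lemma \ref{sum}, this has probability at most $1/2$. A union bound and translation invariance now give
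\[
(N+1)\,\P_{\rho,t}(0\longleftrightarrow\infty)\geq\P_{\rho,t}(|\mathcal{O}|=\infty)\geq\frac12,
\]
which proves the theorem. \qed

\begin{remark}
Lemma \ref{sum} also shows that finite clusters are small in this range of parameters. For $r\geq4$, the probability that the cluster of the origin is finite but not contained in $[-r,r]^2$ is at most $\sum_{n>r}6n\,(0.99)^n$, which decays exponentially in $r$.
\end{remark}

\end{document}
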